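\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\lmin}{\lambda_{\min}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[The sharp delocalization transition]{The sharp
localization-delocalization transition for nonhomogeneous Gaussian matrices}
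\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N\times N$ symmetric Gaussian matrices whose sparsity pattern is an
arbitrary $d$-regular graph. Shou and van Handel showed that a delocalized
approximate top eigenvector exists when $d\gg\log N$ and does not exist when
$d\ll\log N$. We give a necessary and sufficient condition that is valid for
all patterns and degrees, and find the optimal constants in both phases. The
condition comes from a variational formula that computes the norm of the matrix
up to a factor $1+o(1)$. Every pattern is localized below
$d=\frac{2}{1-\log 2}\log N$, and this is the exact threshold for loopless
graphs with small codegrees. Band matrices can delocalize at $d=O(\log N)$ if
and only if the lattice has dimension at least six.
\end{abstract}

\maketitle

\section{Introduction}

The extreme eigenvalues of a sparse random matrix can arise in two ways. They
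may be produced collectively by all the entries, as in a Wigner matrix, or by a
rare fluctuation of a few entries, as in a diagonal matrix. The two situations
can be told apart by asking whether the norm of the matrix is nearly attained
on a vector that is spread over all coordinates.

For Gaussian matrices with $d$ nonzero entries per row, Shou and van Handel
\cite{SvH} proved that the answer is positive when $d\gg\log N$ and negative
when $d\ll\log N$, wherever the nonzero entries are placed. Their theorem says
nothing about the window $d\asymp\log N$ in which the transition takes place.
In this paper we locate the transition for every sparsity pattern. Its location
turns out to depend on the geometry of the pattern, while the best degree of
delocalization beyond the transition is the same for all patterns.

\subsection{Sparse Gaussian matrices}

Let $G$ be a $d$-regular graph on $[N]$ with adjacency relation $\sim$. Loops
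are allowed, and contribute one to the degree. Let $X$ be the symmetric matrix
with entries $X_{xy}=1_{x\sim y}g_{xy}$, where $(g_{xy})_{x\ge y}$ are
independent standard Gaussians. We let $N\to\infty$, with $G$ and $d\ge1$
depending arbitrarily on $N$. We write $\lambda_1(X)\ge\cdots\ge\lambda_N(X)$
for the eigenvalues, and abbreviate ``with probability $1-o(1)$'' to w.h.p.

\begin{defn}[Delocalization; approximate eigenvectors]
Let $\|v\|_{(L)}$ be the largest Euclidean norm of a restriction of
$v\in\R^N$ to at most $L$ coordinates, and let
$$
 D_{L,\kappa}:=\{v\in\mathbb{S}^{N-1}:\|v\|_{(L)}\le\kappa\}.
$$
A unit vector $v$ with $\|Xv\|_2\ge(1-\epsilon)\|X\|$ is called a
\emph{$(1-\epsilon)$-approximate top eigenvector}.
\end{defn}

The result that we improve reads as follows.

\begin{thm}[Shou--van Handel \cite{SvH}]\label{thm:svh}
Fix $\epsilon,\kappa,\nu\in(0,1)$. If $d\ll\log N$ and $\kappa<1-\epsilon$,
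then for some $L=o(N)$, w.h.p.\ $D_{L,\kappa}$ contains no
$(1-\epsilon)$-approximate top eigenvector. If $d\gg\log N$ and
$\nu<c\kappa^2/\log\frac e\kappa$, where $c$ is a universal constant, then
w.h.p.\ $D_{\nu N,\kappa}$ contains a $(1-o(1))$-approximate top eigenvector.
\end{thm}

In the critical window, the first obstacle is the norm itself. The bounds of
\cite{BvH,BrvH} determine $\|X\|$ there only up to a constant factor, and its
leading order is affected by several competing mechanisms.

\begin{ex}\label{ex:mech}
When the pattern is an Erd\H{o}s--R\'enyi graph of mean degree $d$ and the
entries are bounded, Tikhomirov and Youssef \cite{TY} and Alt, Ducatez and
Knowles \cite{ADK} showed that outliers from the bulk $[-2\sqrt d,2\sqrt d]$
are caused by rows of squared norm greater than $2d$ (see \cite{ADK2} for the
eigenvectors). Such rows disappear when $d/\log N$ exceeds a finite threshold.
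By contrast, Altschuler, Oliveira Santos, Tikhomirov and Youssef \cite{AOTY}
showed that a disjoint union of cliques has outliers whenever $d=O(\log N)$.
These are caused by a fluctuation of an entire block. A general graph may mix
these mechanisms with others, and in a different way near each vertex.
\end{ex}

\subsection{Main results}

A single variational problem accounts for all such mechanisms. Let
$\phi(s):=s-\log(1+s)$. For $f\in[0,\infty)^N$ and $\theta\ge\sqrt d$, define
$$
 \Phi(f):=\frac12\sum_x\phi(f_x),\quad
 Q(f):=\sum_{\substack{(x,y):\,x\sim y\\ x\ne y}}f_xf_y
 +\frac12\sum_{x:\,x\sim x}f_x^2,\quad
 \A_\theta(f):=\Phi(f)-\frac{Q(f)}{4\theta^2}.
$$
Put $n:=\max\{d,\log N\}$, and let $B_x$ be the ball in $G$ with center $x$
and radius $R:=\lceil\log^2n\rceil$.

\begin{defn}[Cost of an outlier]
For $x\in[N]$ and $\theta\ge\sqrt d$, let
$$
 I_x(\theta):=\inf_f\,\sup_{t\ge0}\A_\theta(tf),
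$$
where the infimum is over nonzero $f\ge0$ supported in $B_x$. For $L\ge1$, let
$$
 \theta_L:=\inf\Big\{\theta\ge\sqrt d:\sum_xe^{-I_x(\theta)}\le L\Big\},
 \qquad \Lambda_L:=\theta_L+\frac d{\theta_L},\qquad
 r_N:=\frac{2\sqrt d}{\Lambda_1}\in(0,1].
$$
\end{defn}

One should think of $e^{-I_x(\theta)}$ as the probability that the entries near
$x$ create an eigenvalue above $\theta+d/\theta$. Finally, with $g$ a standard
Gaussian variable and $t_\nu$ defined by $\PP[|g|>t_\nu]=\nu$, let
\begin{equation}\label{eq:gamma}
 \gamma(\nu):=\E[g^21_{|g|>t_\nu}]=\min_{t\ge0}\{\nu t^2+\E(g^2-t^2)_+\}.
\end{equation}
This is the limit of $\|v\|_{(\nu N)}^2$ for $v$ uniform on the sphere. In the
following theorem, the convergence of $r_N$ can always be arranged by passing
to a subsequence.

\begin{thm}[Sharp transition]\label{thm:main}
Suppose that $r_N\to r$, and fix $\epsilon,\kappa,\nu\in(0,1)$.
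\begin{enumerate}[(i)]
\item \emph{Localized regime $r<1$:} if
$(1-\epsilon)^2>\kappa^2+(1-\kappa^2)r^2$, there is $c>0$ such that w.h.p.\
$D_{N^{1-c},\kappa}$ contains no $(1-\epsilon)$-approximate top eigenvector.
\item \emph{Delocalized regime $r=1$:} the probability that
$D_{\nu N,\kappa}$ contains a $(1-\epsilon_N)$-approximate top eigenvector
tends to one for some $\epsilon_N\to0$ if $\kappa^2>\gamma(\nu)$, and tends to
zero for every $\epsilon_N\to0$ if $\kappa^2<\gamma(\nu)$.
\end{enumerate}
\end{thm}

We will see that $r=0$ when $d\ll\log N$ and $r=1$ when $d\gg\log N$. As
$\gamma(\nu)\asymp\nu\log\frac e\nu$, this recovers Theorem \ref{thm:svh}. It
also strengthens it in both of these cases. Localization takes place on
$N^{1-c}$ coordinates rather than $o(N)$, and the best possible delocalization
is exactly that of a uniform random vector. (We make no claim at the boundary
value $\kappa^2=\gamma(\nu)$.)

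The inequality in part (i) is optimal as well. This is a consequence of the
next theorem, which determines how much of the norm is retained by vectors that
are delocalized on any given scale.

\begin{thm}[Eigenvalues and the price of delocalization]\label{thm:formula}
For any integers $1\le L=o(N)$ and fixed $0<\kappa\le1$, we have in
probability
\begin{gather*}
 \|X\|=(1+o(1))\Lambda_1,\qquad \lambda_L(X)=\Lambda_L+o(\Lambda_1),\\
 \max_{v\in D_{L,\kappa}}\|Xv\|_2^2=
 (1+o(1))\big(\kappa^2\Lambda_1^2+(1-\kappa^2)\Lambda_L^2\big).
\end{gather*}
\end{thm}

The criterion $r_N\to1$ can be decided in concrete cases. By a \emph{block
matrix} we mean that $G$ is a disjoint union of complete graphs with loops. By
a \emph{band matrix in dimension $D$} we mean that $G$ has vertex set
$(\Z/M\Z)^D$, with $x\sim y$ when $\|x-y\|_\infty\le W$. Here $D$ is fixed and
$d=(2W+1)^D$.

\begin{thm}[Location of the transition]\label{thm:ex}
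Let $b_*:=\frac2{1-\log2}=6.51\ldots$
\begin{enumerate}[a.]
\item For any pattern, $\limsup d/\log N<b_*$ implies $\limsup r_N<1$.
\item If $G$ has no loops and any two distinct vertices have at most $o(d)$
common neighbors, then $\liminf d/\log N\ge b_*$ implies $r_N\to1$.
\item For block matrices, and for band matrices in dimension $D\le5$,
$d=O(\log N)$ implies $\limsup r_N<1$.
\item For band matrices in dimension $D\ge6$, there is $C_D<\infty$ such that
$d\ge C_D\log N$ implies $r_N\to1$.
\end{enumerate}
\end{thm}

Thus $d<b_*\log N$ and $d\gg\log N$ are, asymptotically, the largest ranges in
which the phase does not depend on the pattern.

\begin{rmk}
After a change of variables, $I_x$ has the form of the rate function found by
Ducatez, Guionnet and Husson \cite{DGH} for the top eigenvalue of a
\emph{dense} matrix with a piecewise continuous variance profile. Our results
show that this functional governs the typical behavior of sparse matrices,
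whose profiles need not have any regularity or limit. The presence of outliers
in the block case of part c.\ is essentially contained in \cite{AOTY}.
Dimension six was identified by Liu and Zou \cite{LZ} as critical for a
different question, the local edge statistics of band matrices.
\end{rmk}

\subsection{Outline}

Section \ref{sec:prelim} collects basic estimates. In section \ref{sec:small}
we compute the probability that a set of $O(n)$ vertices creates an outlier.
For this we use a Gaussian version of the tilting by spherical integrals that
was introduced in \cite{GH} and developed in \cite{CDG,DGH}.

Section \ref{sec:loc} proves the upper bounds in Theorem \ref{thm:formula}. We
pass from small sets to balls by means of intrinsic freeness \cite{BBvH}, and
from balls to the whole graph by constructing a diagonal matrix of small trace
that removes the outliers. Section \ref{sec:deloc} proves the lower bounds and
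constructs delocalized vectors. Section \ref{sec:opt} shows that $\gamma(\nu)$
cannot be improved, which completes the proof of Theorem \ref{thm:main}.
Theorem \ref{thm:ex} is deterministic, and is proved in Appendix \ref{sec:ex}.

\section{Preliminaries}\label{sec:prelim}

Products and functions of vectors are taken coordinatewise, and $\circ$ is the
entrywise product of matrices. We write $M_U$ for the principal submatrix of
$M$ on $U$, extended by zero when convenient. The set of neighbors of $x$ is
$\mathcal N(x)$.

\subsection{The cost function}

We will repeatedly use the elementary inequalities
\begin{equation}\label{eq:phi}
 \phi(s)\ge\frac{s^2}{2(1+s)},\qquad \phi(s)\ge sw+w+\log(1-w)
 \qquad(s\ge0,\ 0\le w<1),
\end{equation}
and the fact that $(w+\log(1-w))/w^2$ is decreasing.

\begin{lem}\label{lem:cost}
The function $I_x(\theta)/\theta^2$ is nondecreasing, and
$$
 \int_{\sqrt d}^\theta\frac{(t^2-d)^2}{2t^3}\,dt\le I_x(\theta)
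 \le\frac d2\,\phi\Big(\frac{\theta^2}d\Big)\le\frac{\theta^2}2.
$$
\end{lem}

\begin{proof}
For $s\ge1$, convexity gives $\Phi(sf)\ge s\Phi(f)$. Thus
$\A_{\theta\sqrt s}(sf)\ge s\A_\theta(f)$, which proves the first claim. From
now on let $\tau=\theta^2/d$.

For the upper bound, take $f=d\tau a1_{\{x\}}+\tau1_{\mathcal N(x)}$ with
$a=\tau/(1+\tau)$. Then $Q(f)\ge2d^2\tau^2a$, whether or not $x$ has a loop, so
$\A_\theta(tf)\le\frac d2\{\phi(t\tau)+\tau a(t-t^2)\}$. The derivative of the
right side is concave in $t$, positive at $0$, and zero at $1$. Its maximum is
therefore attained at $t=1$.

For the lower bound, let
$\|f\|_*:=\min_{f=f'+f''}(\sqrt d\|f'\|_2+\|f''\|_1)$. Expanding the quadratic
form of the adjacency matrix gives $Q(f)\le\|f\|_*^2$. Scale $f$ so that
$\|f\|_*=d(\tau-1)$. By duality, $\|f\|_*=\ip hf$ for some $h\in[0,1]^N$ with
$\|h\|_2^2\le d$. Applying \eqref{eq:phi} with $w=uh_y$ and $u=1-1/\tau$ yields
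$$
 2\Phi(f)\ge u\|f\|_*+d(u+\log(1-u))=d(\tau-1-\log\tau).
$$
Hence $\A_\theta(f)\ge\frac d4(\tau-\tau^{-1}-2\log\tau)$, which equals the
integral.
\end{proof}

We will work in the normalization
$$
 H:=X/\sqrt n,\quad\sigma:=\sqrt{d/n}\le1,\quad
 \vartheta_L:=\theta_L/\sqrt n,\quad\ell_L:=\Lambda_L/\sqrt n.
$$
Note that $N\le e^n$ and $|B_x|\le(n+1)^R=e^{o(n)}$. Lemma \ref{lem:cost} gives
$\theta_1\ge\sqrt{2\log N}$ and $1\le\vartheta_1\le4$. It also shows that
$r_N\to0$ if $d\ll\log N$, and that $r_N\to1$ if $d\gg\log N$.

Throughout, $0<\delta\le\frac12$ is fixed. Unless stated otherwise, constants
$c,C>0$ may depend on $\delta$. Terms $o(\cdot)$ may depend on all fixed
parameters, but are uniform in everything else. We call $m$ \emph{admissible}
if $\sigma+\delta\le1/m\le5$, in which case $m\sigma\le1-\delta/5$. Set
$$
 z_m:=\frac1m+\sigma^2m,\quad q:=\frac Qn,\quad
 a_m(f):=\Phi(f)-\frac{m^2}4q(f),\quad J_x(m):=I_x\Big(\frac{\sqrt n}m\Big).
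$$
Then $z_m$ is an increasing $1$-Lipschitz function of $1/m\ge\sigma$, which
equals $\ell_L$ at $1/m=\vartheta_L$. By Lemma \ref{lem:cost}, we have
$cn\le J_x(m)\le\frac{25}2n$ for admissible $m$, and increasing $1/m$ by
$\delta$ increases $J_x(m)$ by at least $cn$. The definition of $\theta_L$ thus
yields
\begin{equation}\label{eq:sum}
 \sum_xe^{-J_x(m)}\ \begin{cases}
 \le Le^{-cn}&\text{if }1/m=\vartheta_L+2\delta,\\
 \ge Le^{cn}&\text{if }1/m=\vartheta_L-2\delta\ge\sigma+\delta.\end{cases}
\end{equation}

\subsection{Gaussian estimates}

Gaussian concentration and isoperimetry \cite[Chapters 5 and 10]{BLM} give
\begin{equation}\label{eq:conc}
 \PP[|F(H)-\E F(H)|>t]\le2e^{-nt^2/4},\qquad
 \PP[\mathrm{dist}_{\rm HS}(H,\mathcal K)>t]\le e^{-nt^2/4}
\end{equation}
if $F$ is $1$-Lipschitz for the Hilbert--Schmidt norm and
$\PP[H\in\mathcal K]\ge\frac12$. The same holds for submatrices. A Lipschitz
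function on $\R$ acts on symmetric matrices as a Lipschitz map for this norm,
with the same constant. We also recall that $\E\|H\|=O(1)$
\cite[Theorem 1.1]{BvH}.

Let $S$ be the symmetric matrix with $q(f)=\ip f{Sf}$. Thus $S_{xy}=1/n$ on
edges, $S_{xx}=1/(2n)$ on loops, and $\mathrm{Var}\ip v{Hv}=2q(v^2)$. Suppose
that $H'$ and $S'$ are obtained from $H$ and $S$ by setting a symmetric set of
entries to zero. For $Z=Z^{\mathsf T}$,
\begin{equation}\label{eq:cov}
 \cS'[Z]:=\E[H'ZH']=\diag\Big(\sum_yS'_{xy}Z_{yy}\Big)_x+S'\circ Z,
 \qquad\|S'\circ Z\|\le\frac{\|Z\|}{\sqrt n},
\end{equation}
where the inequality follows by bounding row sums with Cauchy--Schwarz. We
write $\cS$ when $H'=H$.

\begin{lem}[Intrinsic freeness]\label{lem:free}
Suppose $H'$ is supported on $W\times W$, where $\log|W|=O(\log^5n)$. For
deterministic symmetric $W\times W$ matrices $M$ and $Z>0$,
$$
 \E\lmax(M+H')\le\lmax(M+Z^{-1}+\cS'[Z])+o(1).
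$$
In particular, $\|H_W\|\le2\sigma+o(1)$ w.h.p.
\end{lem}

\begin{proof}
Add a large multiple of the identity to $M$, and combine
\cite[Corollary 2.2]{BBvH} with Lehner's formula \cite{Leh},
\cite[Lemma 2.4]{BBvH}. This gives the inequality with error
$O(n^{-1/4}\log^{3/4}(2|W|))$, uniformly in $M$ and $Z$. For the last claim,
take $M=0$ and $Z=\sigma^{-1}$, and use \eqref{eq:conc} and symmetry.
\end{proof}

\begin{lem}[Semicircle law]\label{lem:sc}
Let $\mu$ be the semicircle law on $[-2\sigma,2\sigma]$, and let
$F:\R\to\mathbb C$ have supremum norm and Lipschitz constant $O(1)$. Then
$\max_x\E|F(H)_{xx}-\mu(F)|=o(1)$. Moreover, with probability at least
$1-e^{-n^{3/2}}$,
$$
 \max_x\frac1n\sum_{y\sim x}|F(H)_{yy}-\mu(F)|=o(1).
$$
\end{lem}

\begin{proof}
After rescaling, \cite[Lemma 4.2]{SvH} shows that $\E(z-H)^{-1}_{xx}$ differs
from $\int(z-t)^{-1}d\mu(t)$ by at most $2/(n(\operatorname{Im}z)^5)$ for
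$\operatorname{Im}z>0$. The expected spectral measure at $x$ and $\mu$ both
have second moment at most one. By compactness,
$\E F(H)_{xx}=\mu(F)+o(1)$, and the first claim follows from \eqref{eq:conc}.
For each $x$, the average in the second claim is $O(n^{-1/2})$-Lipschitz. It
thus exceeds its mean by $n^{-1/5}$ with probability at most $2e^{-cn^{8/5}}$,
and we conclude by a union bound.
\end{proof}

\section{Large deviations on small sets}\label{sec:small}

In this section $m$ is admissible and $|U|\le kn$ for a fixed $k$, on which
constants may depend. Vectors are indexed by $U$. Put $s:=S_U1$ and
$$
 \Delta(m)=\Delta_U(m):=1-mH_U+m^2\diag(s).
$$
This is an analogue of the Bethe Hessian of \cite{SKZ}. Up to an error
$O(1/n)$, the matrix $\Delta(m)/m$ equals $z_m-H_U-m\diag(\sigma^2-s)$, whose
last term models the vertices outside $U$. We will see later that a small
eigenvalue of $\Delta(m)$ corresponds to an outlier of $H$ near $z_m$.

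For $g\in\R^U$, the law of $H_U+mS\circ gg^{\mathsf T}$ has density
$\mathcal L_g:=\exp(\frac m2\ip g{H_Ug}-\frac{m^2}4q(g^2))$ with respect to the
law of $H_U$. Expanding $q(g^2-1)$ gives the identity
\begin{equation}\label{eq:tilt}
 \exp\Big(-\frac12\ip g{\Delta(m)g}+\frac{m^2}4q(1)\Big)=
 \mathcal L_g\,\exp\Big(-\frac12\|g\|_2^2+\frac{m^2}4q(g^2-1)\Big).
\end{equation}
As $q(f)-q(f')=\ip{f+f'}{S(f-f')}$, we also have
\begin{equation}\label{eq:q}
 \|f\|_1+\|f'\|_1=O(n),\ \ \|S_U(f-f')\|_\infty=o(1)
 \ \Longrightarrow\ q(f)=q(f')+o(n).
\end{equation}

\begin{lem}\label{lem:typ}
Let $\eta_0:=\delta^2/50$. There is a set $\mathcal G_U$ of matrices that
contains $H_U$ w.h.p., on which $\Delta(m)\ge\eta_0$, with the following
property. Let $\Omega_U$ be its $n^{1/4}$-neighborhood in Hilbert--Schmidt
norm, and fix $0<\eta\le\eta_0$. For $H_U\in\Omega_U$ and $0\le m'\le m$, the
matrix $\tilde\Delta:=\max\{\Delta(m'),\eta\}$, defined by functional calculus,
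satisfies
$$
 \sum_{y\in U}|(\tilde\Delta^{-1})_{yy}-1|=o(n),\qquad
 \log\det\tilde\Delta=\frac{m'^2}2q(1)+o(n).
$$
Moreover, $\PP[H_U\notin\Omega_U]\le e^{-n^{3/2}/4}$.
\end{lem}

\begin{proof}
Lemma \ref{lem:free} with $M=-m\diag(s)$ and $Z=\sigma^{-1}$ shows that w.h.p.\
$\Delta(m)\ge(1-m\sigma)^2-o(1)\ge\eta_0$. Also $\|H_U\|\le3$ w.h.p. The
identity
\begin{equation}\label{eq:mono}
 \Delta(m')=\tfrac{m'}m\Delta(m)+(1-\tfrac{m'}m)(1-mm'\diag(s))
\end{equation}
shows that $\Delta(m)\ge\eta$ implies $\Delta(m')\ge\eta$ for $m'\le m$ and
$\eta\le\eta_0$.

Let $\Gamma=\Delta(m')^{-1}$ and $f_y=\Gamma_{yy}-1$. Let $\Gamma^{(y)}$ be the
inverse of the minor of $\Delta(m')$ without $y$, and $h_y$ the $y$th column of
$H_U$ without its diagonal entry. Schur's formula gives
$$
 1/\Gamma_{yy}=\Delta(m')_{yy}-m'^2\ip{h_y}{\Gamma^{(y)}h_y},\qquad
 \sum_{z\ne y}|\Gamma^{(y)}_{zz}-\Gamma_{zz}|
 =\sum_{z\ne y}\frac{\Gamma_{yz}^2}{\Gamma_{yy}}\le\|\Gamma\|.
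$$
Condition on the minor, and suppose it is at least $\eta_0$. By the
Hanson--Wright inequality \cite{RV}, the quadratic form is within $n^{-1/3}$ of
its mean with probability $1-O(e^{-cn^{1/3}})$. We take a union bound over $y$
and over a grid of mesh $1/n$, and use that $\Gamma$ is Lipschitz in $m'$. This
shows that w.h.p.
$$
 \frac{f_y}{1+f_y}=m'^2(S_Uf)_y+o(1)\quad\text{for all }y\in U,\ m'\le m.
$$
Thus $\|f\|_\infty\le(1+\|f\|_\infty)((1-\frac\delta5)\|f\|_\infty+o(1))$.
Since $f=0$ at $m'=0$, continuity forces $\|f\|_\infty=o(1)$ for all
$m'\le m$. Next, the derivative
$$
 \partial_{m'}\log\det\Delta(m')
 =\frac1{m'}\Tr[1-\Gamma+m'^2\diag(s)\Gamma]=m'q(1)+\frac{o(n)}{m'}
$$
is also $O(n)$ uniformly in $m'$, so integration gives the formula for the
determinant. Let $\mathcal G_U$ be the set where all these estimates hold. As
$1/\max\{t,\eta\}$ and $\log\max\{t,\eta\}$ are Lipschitz, passing to
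$\Omega_U$ adds errors $O(|U|^{1/2}n^{1/4})=o(n)$. The last claim is
\eqref{eq:conc}.
\end{proof}

\subsection{Upper bound}

We must take a union bound over the profile $u^2$ of an eigenvector $u$, and
can afford only $e^{o(n)}$ terms. The following lemma makes this possible. Its
proof is the usual multiplicative weights argument, cf.\ \cite{TTV,AHK}.

\begin{lem}\label{lem:net}
Let $\mathcal P$ be the set of probability vectors on $U$, and let
$h:\mathcal P\to[0,1]^U$ be any map. There is $\mathcal P_0\subset\mathcal P$
of size $e^{o(n)}$ with the following property. For each $\psi\in\mathcal P$
there is $\bar\psi\in\mathcal P_0$ such that
$|\ip w{\psi-\bar\psi}|\le n^{-1/4}$ whenever $w=h(\bar\psi)$ or $w$ is a row
of $nS_U$.
\end{lem}

\begin{proof}
Let $\epsilon=n^{-1/4}$, and start from the uniform vector $\bar\psi$. If
$\pm\ip w{\psi-\bar\psi}>\epsilon$ for one of the test vectors $w$, replace
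$\bar\psi$ by the probability vector proportional to
$\bar\psi e^{\pm\epsilon w}$. By Hoeffding's lemma, the relative entropy of
$\psi$ with respect to $\bar\psi$ drops by at least
$\epsilon^2-\epsilon^2/8$. The procedure therefore stops within
$2\sqrt n\log|U|$ steps. There are at most $2|U|+2$ choices at each step, so
there are $e^{o(n)}$ possible outcomes.
\end{proof}

\begin{prop}\label{prop:ldupper}
If $U\subset B_x$, then for fixed $\eta>0$
$$
 \PP[\lmin(\Delta_U(m))\le\eta]\le\exp(-J_x(m)+C\eta n+o(n)),
$$
where $C$ depends only on $\delta$ and $k$.
\end{prop}

\begin{proof}
For $\bar\psi\in\mathcal P$, let $t$ be the smallest positive number such that
$f:=t\bar\psi$ satisfies $a_m(f)=J_x(m)$. It exists because the supremum of
$a_m$ along the ray is at least $J_x(m)$, and is either attained or infinite.
The derivative along the ray is nonnegative at $t$, which gives
$m^2q(f)\le t$. Since $\log(1+y)\le1+y/4$, we obtain $J_x(m)\ge t/8-|U|/2$.
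Hence $t\le Cn$. Apply Lemma \ref{lem:net} with $h(\bar\psi):=f/(1+f)$.

Fix $\bar\psi\in\mathcal P_0$, with its associated $t,f,h$, and fix
$\epsilon>0$. Define
\begin{gather*}
 \mathcal R:=\{g:\ip h{g^2-1}\ge\ip hf-\epsilon n,\
 q(g^2-1)\le q(f)+\epsilon n\},\\
 Z:=(2\pi)^{-|U|/2}\int_{\mathcal R}
 e^{-\frac12\ip g{\Delta(m)g}+\frac{m^2}4q(1)}\,dg.
\end{gather*}
For a standard Gaussian vector $g$ we have
$\E e^{\ip h{g^2}/2}=\prod_y(1+f_y)^{1/2}$. As $\ip h{1+f}=\|f\|_1$, Markov's
inequality bounds the Gaussian measure of $\mathcal R$ by
$e^{-\Phi(f)+\epsilon n/2}$. By \eqref{eq:tilt} and $\E\mathcal L_g=1$,
\begin{equation}\label{eq:annealed}
 \E Z\le e^{-a_m(f)+C\epsilon n}=e^{-J_x(m)+C\epsilon n}.
\end{equation}

Now suppose that $H_U\in\Omega_U$, that $\Delta(m)u=\beta u$ for a unit vector
$u$ and $\beta\le\eta$, and that $\bar\psi$ approximates $u^2$ as in Lemma
\ref{lem:net}. Let $\tilde\Delta=\max\{\Delta(m),\eta_0\}$, let
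$\xi\sim N(0,\tilde\Delta^{-1})$, and put $g=\xi+\sqrt t\,u$. Then
$$
 g^2-1=tu^2+\omega,\qquad\omega:=\xi^2-1+2\sqrt t\,u\xi.
$$
For any given $w\in[0,1]^U$, Lemma \ref{lem:typ} and the Hanson--Wright
inequality show that $\ip w\omega=o(n)$ with probability $1-O(e^{-c\sqrt n})$
over $\xi$. We apply this to $1$, to $h$, and to the rows of $nS_U$. By
\eqref{eq:q}, it follows that $g\in\mathcal R$ w.h.p. With probability
$\frac12-o(1)$ we have in addition $0\le\ip\xi u\le\sqrt n$, and then
$$
 \ip g{\Delta(m)g}=\ip\xi{\Delta(m)\xi}+\beta(2\sqrt t\ip\xi u+t)
 \le\ip\xi{\tilde\Delta\xi}+C\eta n.
$$
Changing variables from $g$ to $\xi$ and using Lemma \ref{lem:typ}, we find
$$
 Z\ge\tfrac13(\det\tilde\Delta)^{-1/2}e^{\frac{m^2}4q(1)-C\eta n}
 =e^{-C\eta n+o(n)}.
$$
The claim follows from \eqref{eq:annealed} by Markov's inequality and a union
bound over $\mathcal P_0$, as $\epsilon$ is arbitrary and
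$\PP[H_U\notin\Omega_U]$ is negligible.
\end{proof}

\subsection{Lower bound}

We first show that the infimum that defines $J_x(m)$ is nearly attained on a
small set.

\begin{lem}\label{lem:trunc}
For $0<\epsilon<1$ there is $k=k(\delta,\epsilon)$ with the following property.
For every $x$ and admissible $m$, there is $f\ge0$ with support $U\subset B_x$
such that
$$
 |U|\le kn,\quad\|f\|_1\le kn,\quad a_m(f)\le-n,\quad
 \max_{0\le t\le1}a_m(tf)\le J_x(m)+\epsilon n.
$$
\end{lem}

\begin{proof}
Let $b=\delta/10$, so that $(1+b)m^2\sigma^2\le1-b$. For $h\ge0$ and
$0<\alpha\le b$, write $h'=h1_{h>\alpha}$ and $h''=h-h'$. For $0\le t\le1$,
the first inequality in \eqref{eq:phi} gives
$\frac{m^2}4q(th'')\le(1-b)\Phi(th'')$. As $\|Sh''\|_\infty\le\alpha$, we obtain
\begin{equation}\label{eq:split}
 a_m(th)\ge a_m(th')+b\,\Phi(th'')-\tfrac{m^2}2\alpha\|h'\|_1.
\end{equation}
Choose a ray supported in $B_x$ on which $a_m\le J_x(m)+\epsilon n/2\le13n$,
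and a point $h$ on it with $\Phi(h)=Kn$. With $\alpha=b$ and $t=1$,
\eqref{eq:split} yields
$$
 13n\ge bKn-\tfrac{m^2}{4n}\|h'\|_1^2-\tfrac{m^2}2\|h'\|_1.
$$
We can thus make $\|h'\|_1/n$ as large as we like by choosing $K$ large. As
$4\phi(y)-\phi(2y)$ is nonnegative, and is at least $cy$ for $y>b$, some
$K=K(\delta)$ gives
$$
 a_m(2h)=4a_m(h)-(4\Phi(h)-\Phi(2h))\le52n-c\|h'\|_1\le-2n.
$$
Put $F=2h$, so that $\Phi(F)\le4Kn$. With $\alpha_j=2^{-j}b$, we have
$$
 \sum_{j\ge0}\alpha_j\|F1_{F>\alpha_j}\|_1\le2\sum_yF_y\min\{F_y,1\}
 \le16\,\Phi(F).
$$
Hence $m^2\alpha_j\|F1_{F>\alpha_j}\|_1\le\epsilon n$ for some $j$ bounded in
terms of $\delta$ and $\epsilon$. By \eqref{eq:split} applied to $F$, the
vector $f=F1_{F>\alpha_j}$ has the required properties.
\end{proof}

\begin{prop}\label{prop:ldlower}
Fix $0<\epsilon<1$ and $0<\eta<\eta_0/2$. For every $x$ and admissible $m$,
there is $U\subset B_x$ such that
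$$
 \PP[\eta\le\lmin(\Delta_U(m))\le2\eta]\ge\exp(-J_x(m)-\epsilon n-o(n)).
$$
\end{prop}

\begin{proof}
Take $f$ and $U$ from Lemma \ref{lem:trunc}. Let $\zeta$ be a standard Gaussian
vector, independent of $H$, conditioned on the event that
$$
 |\ip w{\zeta^2-1}|+|\ip w{f(\zeta^2-1)}|\le n^{7/8}
 \quad\text{for }w=1\text{ and all rows }w\text{ of }nS_U.
$$
This event has probability $e^{-o(n)}$. Indeed, we may require
$\zeta_y\in[1,1+\frac1n]$ for the $O(\sqrt n)$ indices with $f_y>\sqrt n$, and
apply Bernstein's inequality to the others.

Let $(m',t)$ move along the two segments $(0,0)\to(m,0)\to(m,1)$, and put
$$
 g:=\sqrt{1+tf}\,\zeta,\qquad\hat H:=H_U+m'S\circ gg^{\mathsf T}.
$$
The density of $g$ with respect to the standard Gaussian law is at most
$e^{\Phi(tf)+o(n)}$, and $q(g^2-1)=q(tf)+o(n)$ by \eqref{eq:q}. We integrate
\eqref{eq:tilt} with $m'$ in place of $m$, and use \eqref{eq:mono} and Lemma
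\ref{lem:typ}. This shows that on the set
$\Omega_U\cap\{\Delta(m)\ge\eta\}$, the density of $\hat H$ with respect to the
law of $H_U$ is at most
\begin{equation}\label{eq:dens}
 e^{a_{m'}(tf)+o(n)}(\det\Delta(m'))^{-1/2}e^{\frac{m'^2}4q(1)}
 =e^{a_{m'}(tf)+o(n)}.
\end{equation}

Let $\hat\Delta$ be the matrix $\Delta(m)$ evaluated at $\hat H$. As
$\|S\circ gg^{\mathsf T}\|_{\rm HS}\le\|g\|_2^2/n=O(1)$, the whole path
$\hat H$ lies in $\Omega_U$ when $H_U\in\mathcal G_U$. In that case
$\lmin(\hat\Delta)>2\eta$ at the start of the path. At its end,
\eqref{eq:dens} is at most $e^{-n+o(n)}$, so $\lmin(\hat\Delta)<\eta$ w.h.p.

Changing $t$ by $\tau$ changes $g$ by $O(\sqrt{n\tau})$ in Euclidean norm, so
$\hat\Delta$ has a modulus of continuity independent of $N$. On a sufficiently
fine grid of bounded size, $\lmin(\hat\Delta)$ therefore visits
$[\eta,2\eta]$ w.h.p. Consequently there is a deterministic point $(m',t)$ at
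which the event $\{\hat H\in\Omega_U,\ \eta\le\lmin(\hat\Delta)\le2\eta\}$ has
probability bounded away from zero. We conclude by \eqref{eq:dens}, since
$a_{m'}(tf)\le J_x(m)+\epsilon n$ along the path.
\end{proof}

\section{Proof of localization}\label{sec:loc}

Our first step is to show that any outlier of a ball can be attributed to a
small set.

\begin{prop}\label{prop:ball}
For admissible $m$, we have
$\PP[\lmax(H_{B_x})>z_m+\delta]\le e^{-J_x(m)+o(n)}$.
\end{prop}

\begin{proof}
Let $W=B_x$ and $k=\lceil416/\delta^2\rceil$. Consider the $e^{o(n)}$ sets
$U=W\cap\bigcup_{i\le k}\mathcal N(y_i)$ with $y_i\in W$. For each of them,
put $H'=H_W-H_U$, and let $\mathcal V_U$ be the set of unit vectors $v\in\R^W$
with $\mathrm{Var}\ip v{H'v}\le4/(kn)$.

These sets cover the sphere. Indeed, with $p_y=\sum_{z\sim y}v_z^2$, the
variance is at most $\frac4n\sum_{y\notin U}v_y^2p_y$. If the $y_i$ are sampled
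independently from $v^2$, the last sum has mean
$\sum_yv_y^2p_y(1-p_y)^k\le1/k$. By Gaussian concentration with respect to
$H'$,
\begin{equation}\label{eq:cond}
 \PP\Big[\max_{v\in\mathcal V_U}\ip v{H_Wv}>
 \E[\lmax(H_W)\mid H_U]+\frac\delta2\Big]\le e^{-kn\delta^2/32}\le e^{-13n}.
\end{equation}

Fix $0<\eta\le\eta_0$, and suppose that $H_U\in\Omega_U$ and
$\Delta_U(m)\ge\eta$. Apply Lemma \ref{lem:free} with $M=H_U$ and
$Z=m\Delta_U(m)^{-1}\oplus m1_{W\setminus U}$. By \eqref{eq:cov}, the matrix
$H_U+Z^{-1}+\cS'[Z]$ is diagonal, with entries at most
$$
 \frac1m+m\sigma^2+\frac mn\sum_{y\in U}|(\Delta_U(m)^{-1})_{yy}-1|=z_m+o(1).
$$
Thus $\E[\lmax(H_W)\mid H_U]\le z_m+o(1)$. The claim follows from
\eqref{eq:cond}, Proposition \ref{prop:ldupper} and a union bound over $U$, as
$\eta$ is arbitrary.
\end{proof}

On an expander, the norm of a deterministic matrix need not be close to that of
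its restrictions to balls. The passage to the whole graph must therefore use
randomness again. We will need \emph{cutoff polynomials}: given a bounded
interval, a point $a$ and a gap $\delta'>0$, there is for large $j$ a
polynomial $p$ of degree at most $j$ that maps the interval into $[0,1]$, with
$p\le e^{-cj}$ to the left of $a$ and $p\ge\frac12$ to the right of
$a+\delta'$. By Hoeffding's inequality, the Bernstein polynomials of a step
function will do.

\begin{prop}[Removal of outliers]\label{prop:pot}
Let $2\sigma+\delta\le\lambda=O(1)$, and let
$\mathcal B:=\{y:\lmax(H_{B_y})>\lambda\}$. There is a random diagonal matrix
$V\ge0$ such that $H\le\lambda+2\delta+V$ w.h.p.\ and
$$
 \E\Tr V\le Cn\,(\E|\mathcal B|+e^{-n}).
$$
\end{prop}

\begin{proof}
\emph{Step 1: choice of $V$.} Let $\beta=4n/\delta$, $K=2000/\delta^2$ and
$M=32K/\delta$. Let
$\varphi(t)=(1+e^{-\beta(t-\lambda-2\delta)})^{-1}$, so that
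$0<\varphi'\le\beta\varphi$, and let $\Psi'=\varphi$. Define $V=V(H)$ as the
minimizer of the strictly convex function
$$
 \Tr\Psi(H-V)+e^{-2n}\Tr V
$$
over diagonal matrices $0\le V\le M$. Then $\rho:=\varphi(H-V)$ satisfies
\begin{equation}\label{eq:kkt}
 \rho_{xx}\le e^{-2n}\ \text{ if }V_{xx}<M,\qquad
 \rho_{xx}\ge e^{-2n}\ \text{ if }V_{xx}>0.
\end{equation}
Let $\tilde H$ be an independent copy of $H$. As
$H_t:=H\cos t+\tilde H\sin t$ has the law of $H$, minimality implies that
$t\mapsto\E\Tr\Psi(H_t-V(H))$ is smallest at $t=0$. Its second derivative there
is nonnegative, which means that
$$
 \E\Tr[H\rho]\le\E\sum_{i,j}
 \frac{\varphi(\lambda_i)-\varphi(\lambda_j)}{\lambda_i-\lambda_j}\,w_{ij},
 \qquad w_{ij}:=\E_{\tilde H}\ip{v_i}{\tilde Hv_j}^2\le2\ip{v_i^2}{Sv_j^2}.
$$
Here $\lambda_i,v_i$ are the eigenvalues and orthonormal eigenvectors of
$H-V$. Using the symmetry between $i$ and $j$, we deduce that
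\begin{equation}\label{eq:ibp}
 \E\Big[\sum_i\varphi(\lambda_i)(\lambda_i-\Sigma_i)+\Tr V\rho\Big]\le0,
 \quad\Sigma_i:=2\sum_jw_{ij}
 \min\Big\{\beta,\frac1{(\lambda_i-\lambda_j)_+}\Big\}.
\end{equation}

\emph{Step 2: estimates that hold for every $V$.} Let
$F(t)=1/\max\{2\sigma+2\delta-t,\delta\}$. Let $\Omega$ be the event on which
the following hold: $\|H\|\le C$; the second conclusion of Lemma \ref{lem:sc}
holds for $F$; and for every ball $W$ of radius $2R^2$ there is a symmetric
matrix $H^0$ with $\|H^0\|\le2\sigma+\delta/4$ and
$\|H_W-H^0\|_{\rm HS}\le7$. By \eqref{eq:conc} and Lemma \ref{lem:free},
$\PP[\Omega^c]\le e^{-8n}$. Put
$\pi_y:=1_{(2\sigma+\delta,\infty)}(H-V)_{yy}$. We claim that on $\Omega$
\begin{equation}\label{eq:apriori}
 \max_x\sum_{y\in B_x}\pi_y\le K,\qquad\|\cS[F(H-V)]\|\le\sigma+o(1).
\end{equation}
Let $W$ be centered at $x$. By the Hoffman--Wielandt inequality, $(H-V)_W$ has
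at most $784/\delta^2$ eigenvalues above $2\sigma+\delta/2$. Let $p$ be a
cutoff polynomial of degree $R^2$ at this point, with gap $\delta/2$. For
$y\in B_x$ we have $\pi_y\le2p(H-V)_{yy}=2p((H-V)_W)_{yy}$. The sum over
$y\in B_x$ is therefore at most $1568/\delta^2+2|B_x|e^{-cR^2}\le K$.

For the second claim, write $\langle Y\rangle:=\frac1n\sum_{y\sim x}Y_{yy}$.
Polynomial approximation of $F$, followed by its Lipschitz property, gives
$$
 \langle F(H-V)\rangle=\langle F((H-V)_W)\rangle+o(1)
 =\langle F(H^0-V_W)\rangle+o(1).
$$
The same holds with $V$ replaced by zero. Since
$F(H^0-V_W)=(2\sigma+2\delta-H^0+V_W)^{-1}\le F(H^0)$, we obtain
$\langle F(H-V)\rangle\le\langle F(H)\rangle+o(1)=\sigma^2\mu(F)+o(1)$. Now use
\eqref{eq:cov} and $\mu(F)\le\int(2\sigma-t)^{-1}d\mu=1/\sigma$.

\emph{Step 3: conclusion.} Work on $\Omega$, and consider $i$ with
$\lambda_i\ge\lambda+\delta\ge2\sigma+2\delta$. The minimum in \eqref{eq:ibp}
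is at most $F(\lambda_j)+\beta1_{\lambda_j>2\sigma+\delta}$. Hence
$$
 \Sigma_i\le2\ip{v_i}{\cS[F(H-V)]v_i}
 +\frac{16}\delta\sum_y\pi_y\sum_{x\sim y}v_i(x)^2.
$$
Let $p$ now be a cutoff polynomial of degree $R-1$ at $\lambda$, with gap
$\delta$. The rows of $p(H-V)$ indexed by $\mathcal N(y)$ coincide with those
of $p((H-V)_{B_y})$. If $y\notin\mathcal B$, the latter matrix has norm at most
$e^{-cR}$. As $p(\lambda_i)\ge\frac12$,
$$
 \sum_{x\sim y}v_i(x)^2\le4e^{-cR}\sum_{x\in B_y}v_i(x)^2
 \qquad(y\notin\mathcal B).
$$
By \eqref{eq:apriori}, these $y$ contribute $o(1)$ to $\Sigma_i$, and so
$$
 \lambda_i-\Sigma_i\ge\delta-
 \frac{16}\delta\sum_{y\in\mathcal B}\pi_y\sum_{x\sim y}v_i(x)^2.
$$
Multiply by $\varphi(\lambda_i)$ and sum over $i$. By \eqref{eq:kkt} and
\eqref{eq:apriori}, the subtracted terms add up to at most
$$
 \frac{16}\delta\sum_{y\in\mathcal B}\pi_y\sum_{x\sim y}\rho_{xx}
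 \le\frac{16}\delta\Big(ne^{-2n}|\mathcal B|
 +K\!\!\sum_{x:V_{xx}=M}\!\!\rho_{xx}\Big)
 \le Cne^{-2n}|\mathcal B|+\frac12\Tr V\rho.
$$
The remaining indices have $\varphi(\lambda_i)\le e^{-4n}$, and we always have
$|\lambda_i-\Sigma_i|\le\|H\|+M+2\beta$. These indices and the event $\Omega^c$
thus contribute $O(ne^{-3n})$ to the expected sum in \eqref{eq:ibp}. We have
shown that
$$
 \delta\,\E\Tr\rho+\tfrac12\E\Tr V\rho\le
 Cne^{-2n}(\E|\mathcal B|+e^{-n}).
$$
By \eqref{eq:kkt}, $\Tr V\rho\ge e^{-2n}\Tr V$, which gives the bound on
$\E\Tr V$. As $|\mathcal B|\le e^n$, we also get $\Tr\rho<\frac12$ w.h.p., and
hence $H-V\le\lambda+2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}: upper bounds]
Let $1/m=\vartheta_L+2\delta$, $\lambda=z_m+\delta$ and $b=\ell_L+5\delta$. By
\eqref{eq:sum} and Propositions \ref{prop:ball} and \ref{prop:pot}, there is
w.h.p.\ a diagonal $V\ge0$ with
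$$
 H\le b+V,\qquad\Tr V\le Le^{-cn}.
$$
Thus $\lambda_L(H)\le b+\Tr V/L=b+o(1)$. The same applies to $-H$, so the case
$L=1$ gives $\|H\|\le\ell_1+5\delta+o(1)$.

Let $v\in D_{L,\kappa}$. As in \cite{SvH}, we split off the coordinates of
absolute value above $L^{-1/2}$ to write $v=v'+v''$ with $\|v'\|_2\le\kappa$
and $\|v''\|_\infty\le L^{-1/2}$. Let $p$ be a cutoff polynomial of fixed
degree $j$ at $b$, with gap $\delta$, and let $w=p(H)v''$. Since
$\|Hy\|_\infty\le\sqrt d\,\|H\|\|y\|_\infty$ for all $y$, we have
$\|w\|_\infty\le n^{O(1)}L^{-1/2}$. Therefore
$$
 \frac\delta4\|1_{[b+\delta,\infty)}(H)v''\|_2^2-Ce^{-cj}
 \le\ip w{(H-b)w}\le\|w\|_\infty^2\Tr V=o(1).
$$
Here $j$ is arbitrary, and the same bound holds for $-H$. Hence
$\Pi:=1_{[b+\delta,\infty)}(|H|)$ satisfies $\|\Pi v\|_2\le\kappa+o(1)$,
uniformly in $v\in D_{L,\kappa}$. It remains to use
$\|Hv\|_2^2\le\|H\|^2\|\Pi v\|_2^2+(b+\delta)^2(1-\|\Pi v\|_2^2)$ and to let
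$\delta\to0$.
\end{proof}

\section{Proof of delocalization}\label{sec:deloc}

Following \cite{SvH}, we construct delocalized vectors as random superpositions
of eigenvectors. The new point is to show that enough outliers exist.

\begin{prop}\label{prop:count}
If $1\le L=o(N)$, there are integers $L'\gg L$ such that
$\lambda_{L'}(H)\ge\ell_L-4\delta$ w.h.p.
\end{prop}

\begin{proof}
If $\vartheta_L\le\sigma+3\delta$, then $\ell_L-4\delta\le2\sigma-\delta$, and
Lemma \ref{lem:sc} allows $L'=\lceil cN\rceil$. Otherwise, let
$1/m=\vartheta_L-2\delta$, so that $m$ is admissible and
$z_m\ge\ell_L-2\delta$.

Fix a small $\eta>0$. Greedy coloring partitions $[N]$ into $e^{o(n)}$ classes,
within each of which the balls $B_x$ are disjoint. By \eqref{eq:sum} and
Proposition \ref{prop:ldlower}, we can therefore find disjoint sets $U_i$ such
that the independent events
$E_i:=\{\eta\le\lmin(\Delta_{U_i}(m))\le2\eta\}$ satisfy
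$$
 \PP[E_i]\ge e^{-14n},\qquad\Sigma:=\sum_i\PP[E_i]\ge Le^{cn}.
$$
Let $u_i$ be a unit eigenvector for the smallest eigenvalue of
$\Delta_{U_i}(m)$, chosen as a function of $H_{U_i}$. Let
$\Pi=1_{[z_m-\delta,\infty)}(H)$. We claim that
\begin{equation}\label{eq:overlap}
 \E[\|\Pi u_i\|_2^2\mid E_i]\ge c.
\end{equation}
Drop the index $i$, and let $H'=H-H_U$, $z=z_m+\mathrm i\eta$ and
$\Gamma=(z-H)^{-1}$. Gaussian integration by parts gives
$\E[H'\Gamma\mid H_U]=\E[\cS'[\Gamma]\Gamma\mid H_U]$, so that
$$
 1=\E[u^{\mathsf T}(z-H_U-\cS'[\Gamma])\Gamma u\mid E].
$$
We have $\int(z_m-t)^{-1}d\mu=m$ and $z_m\ge2\sigma+\delta^2/5$. By
\eqref{eq:cov} and Lemma \ref{lem:sc},
$\|\cS'[\Gamma]-m\diag(S'1)\|\le C\eta+o(1)$ outside an event of probability
$e^{-n^{3/2}}=o(\PP[E])$. On $U$ we have $S'1=\sigma^2-S_U1+O(1/n)$. Thus
$(z-H_U-\cS'[\Gamma])u$ is within $C\eta+o(1)$ of $\Delta_U(m)u/m$, whose norm
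is at most $10\eta$ on $E$. As the integrand is bounded on $E$, we conclude
that
$$
 1\le C\eta\,\E[\|\Gamma u\|_2\mid E]+o(1)
 \le C\,\E[\|\Pi u\|_2\mid E]+C\eta/\delta+o(1),
$$
where $C$ depends only on $\delta$. For small $\eta$, this proves
\eqref{eq:overlap}.

The $u_i$ are orthonormal, so
$\Tr\Pi\ge Y:=\sum_i1_{E_i}\|\Pi u_i\|_2^2$. We have $\E Y\ge c\Sigma$ and
$\E Y^2\le\E(\sum_i1_{E_i})^2\le2\Sigma^2$. By the Paley--Zygmund inequality,
$\lambda_{L'}(H)\ge\ell_L-3\delta$ with probability bounded away from zero,
where $L'=\lceil c\Sigma/2\rceil$. The claim follows because
$\lambda_{L'}(H)$ concentrates by \eqref{eq:conc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}: lower bounds]
The bounds on $\|X\|$ and $\lambda_L(X)$ follow from Proposition
\ref{prop:count}. Let $u$ be a unit eigenvector for $\lambda_1(H)$, and let $Z$
be a standard Gaussian vector in the span of the next $L'-1$ eigenvectors.
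Its coordinates have variance at most one, so
$$
 \E\|Z\|_2^2=L'-1,\qquad
 \E\|Z\|_{(L)}^2\le\sqrt L\,\E\|Z\|_4^2\le\sqrt{3L(L'-1)}.
$$
The span thus contains a unit vector $w$ with $\|w\|_{(L)}=o(1)$. With
$a=\kappa-\|w\|_{(L)}$, the vector $v=au+\sqrt{1-a^2}\,w$ lies in
$D_{L,\kappa}$, and w.h.p.\
$\|Hv\|_2^2\ge a^2(\ell_1-4\delta)_+^2+(1-a^2)(\ell_L-4\delta)_+^2$. Now let
$\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By Lemma \ref{lem:cost}, $I_x(\sqrt d+\delta\sqrt n)\ge2c\log N$ for some
$c=c(\delta)>0$. Thus $L=\lfloor N^{1-c}\rfloor$ satisfies
$\Lambda_L\le2\sqrt d+\delta\sqrt n\le(r_N+\delta)\Lambda_1$. For small
$\delta$, the claim follows from Theorem \ref{thm:formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) for $\kappa^2>\gamma(\nu)$]
As $\theta_1\ge\sqrt{2\log N}$, the assumption $r=1$ implies $n=d$ and
$\sigma=1$ for large $N$. By Theorem \ref{thm:formula}, $\|H\|\to2$ in
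probability. Let $\chi$ be a bounded Lipschitz function supported in
$[2-\delta,\infty)$ with $\mu(\chi^2)=1$. By Lemma \ref{lem:sc},
$\sum_x|\chi^2(H)_{xx}-1|=o(N)$ w.h.p. Fix such an $H$, and let
$Z\sim N(0,\chi^2(H))$. Then $\E\|Z\|_2^2=N+o(N)$, while
$$
 \E\|Z\|_{(\nu N)}^2\le\nu Nt_\nu^2+\sum_x\E(Z_x^2-t_\nu^2)_+
 =\gamma(\nu)N+o(N).
$$
Some realization of $Z$ therefore satisfies
$\|Z\|_{(\nu N)}<\kappa\|Z\|_2$ and $\|HZ\|_2\ge(2-\delta)\|Z\|_2$. It remains
to let $\delta\to0$ sufficiently slowly.
\end{proof}

\section{Optimality of the Gaussian profile}\label{sec:opt}

We now show that no approximate top eigenvector is flatter than a Gaussian
vector. A related phenomenon was established for random regular graphs by
Backhausz and Szegedy \cite{BS} by an entropy method. We use instead a cavity
argument. On a sparse random set of vertices, the eigenvector will be shown to
be the image under an independent Gaussian matrix of a vector from a thin set.

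Throughout this section $r=1$, so that $n=d$ and $\|H\|\to2$ in probability.

\begin{prop}\label{prop:opt}
Let $v=v(H)$ be a unit vector with $\|Hv\|_2\to2$ in probability. Fix $t>0$,
and let $\omega(s)=\min\{s^2,t^2\}$. Then w.h.p.
$$
 \frac1N\sum_x\omega(\sqrt Nv_x)\le\E\,\omega(g)+o(1),\qquad g\sim N(0,1).
$$
\end{prop}

\begin{proof}
In this proof $C$ may depend on $t$, but not on $\delta$. Let
$v_+=1_{(0,\infty)}(H)v$, $v_-=v-v_+$ and
$\Gamma_\pm=(2+\delta\mp H)^{-1}$. We have
$\int(2+\delta-s)^{-1}d\mu(s)=1-O(\sqrt\delta)$ and
$\int(2+\delta-s)^{-2}d\mu(s)=O(\delta^{-1/2})$. By the assumption and Lemma
\ref{lem:sc}, there is thus an event $E$ of probability $1-o(1)$ on which
$\|H\|\le2+\delta/2$ and
$$
 \|(2\mp H)v_\pm\|_2=o(1),\quad
 \sum_x((\Gamma_\pm)_{xx}-1)^2\le C\delta N,\quad
 \Tr\Gamma_\pm^2\le\frac{CN}{\sqrt\delta}.
$$
In particular, $\frac15\le\Gamma_\pm\le\frac2\delta$ on $E$. Let $T$ contain
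each vertex independently with probability $p=\delta^{5/4}$, independently of
$H$. Let $Y$ be the $T\times T^c$ block of $H$, and put
$$
 \Gamma'_\pm=(2+\delta\mp H_{T^c})^{-1},\qquad
 b_\pm=\delta\,\Gamma'_\pm(v_\pm)_{T^c},\qquad b=b_+-b_-.
$$

\emph{Step 1.} We show that on $E$, for large $N$,
\begin{equation}\label{eq:cavity}
 \E_T\|b\|_2^2\le1+C\delta^{1/8},\qquad
 \E_T\|v_T-Yb\|_1\le Cp\,\delta^{1/8}\sqrt N.
\end{equation}
We treat $v_+$ and omit the sign from $\Gamma$ and $\Gamma'$. For $v_-$ one
replaces $H,Y$ by $-H,-Y$. Let $a=(v_+)_T$. Solving
$(2+\delta-H)v_+=\delta v_++o(1)$ blockwise gives
$$
 (v_+)_{T^c}=b_++\Gamma'Y^{\mathsf T}a+o(1),\qquad
 (\Gamma_T)^{-1}a=Yb_++\delta a+o(1)
$$
in Euclidean norm. Here
$(\Gamma_T)^{-1}=2+\delta-H_T-Y\Gamma'Y^{\mathsf T}$ is positive, so both this
matrix and $Y\Gamma'Y^{\mathsf T}$ have norm at most $5$. Hence
$\E_T\|\Gamma'Y^{\mathsf T}a\|_2^2\le10p/\delta=10\delta^{1/4}$. As
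$\|v_+-v_-\|_2=1$, this proves the first bound.

Let $w_x=(v_+)_x/\Gamma_{xx}$, and let $K$ be the off-diagonal part of
$\Gamma$. Then $\Gamma_Tw_T-a=K_Tw_T$. Using
$(\Gamma^2)_{yy}\le\frac2\delta\Gamma_{yy}$, we find
$$
 \E_T\|K_Tw_T\|_2^2\le p^3\|Kw\|_2^2+p^2\sum_y(\Gamma^2)_{yy}w_y^2
 \le Cp\,\delta^{1/4}.
$$
Since $w_T-Yb_+=(\Gamma_T)^{-1}K_Tw_T+\delta a+o(1)$, Cauchy--Schwarz gives
$\E_T\|w_T-Yb_+\|_1\le Cp\delta^{1/8}\sqrt N$. Finally,
$\E_T\|w_T-a\|_1=p\|w-v_+\|_1\le Cp\sqrt{\delta N}$. This proves
\eqref{eq:cavity}.

\emph{Step 2.} Let $\alpha_y=|\mathcal N(y)\cap T|/d$, and call $y$
\emph{exceptional} if $\alpha_y>(1+\delta)p$. By Chernoff's bound, the number
$N_e$ of exceptional vertices satisfies $d\,\E N_e=o(N)$. The vector $b$
belongs to
$$
 \mathcal C:=\{\delta\Gamma'_+y_+-\delta\Gamma'_-y_-:\|y_\pm\|_2\le1\},
$$
a set that depends only on $(T,H_{T^c})$. By interlacing, $E$ implies
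$\|\Gamma'_\pm\|\le2/\delta$ and $\Tr(\Gamma'_\pm)^2\le CN/\sqrt\delta$.
Condition on $(T,H_{T^c})$ satisfying these bounds. The rows of $Y$ are then
independent, and for deterministic $u$
$$
 \E_Y\,\omega(\sqrt N(Yu)_x)=h(s_x(u)),\quad
 h(s):=\E\min\{sg^2,t^2\},\quad
 s_x(u):=\frac Nd\sum_{y\sim x,\,y\notin T}u_y^2.
$$
Let $\Xi:=\sup_{u\in\mathcal C}
|\sum_{x\in T}\{\omega(\sqrt N(Yu)_x)-h(s_x(u))\}|$. Symmetrization and
contraction \cite[Lemma 6.3 and Theorem 4.12]{LT} give, with a vector $\xi$ of
independent random signs,
\begin{align*}
 \E_Y\Xi&\le C\sqrt N\,\E\sup_{u\in\mathcal C}|\ip{Y^{\mathsf T}\xi}u|
 \le C\sqrt N\sum_\pm
 \Big(\delta^2\sum_y\alpha_y((\Gamma'_\pm)^2)_{yy}\Big)^{1/2}\\
 &\le C\sqrt N\,(p\,\delta^{3/2}N+N_e)^{1/2}.
\end{align*}
Thus $\E[\Xi1_E]\le Cp\,\delta^{1/8}N+o(N)$.

\emph{Step 3.} The function $h$ is bounded, increasing and concave, so
$h(s)\le h(1)+h'(1)(s-1)$ with $0\le h'(1)\le h(1)$. At most $dN_e$ vertices
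have an exceptional neighbor. The sum of $s_x(b)$ over all other $x\in T$ is at
most $(1+\delta)pN\|b\|_2^2$. Therefore
$$
 \sum_{x\in T}h(s_x(b))\le
 (h(1)-h'(1))|T|+h'(1)(1+\delta)pN\|b\|_2^2+t^2dN_e.
$$
Combining this with \eqref{eq:cavity}, we obtain on $E$
$$
 \frac1N\sum_x\omega(\sqrt Nv_x)=\frac1{pN}\E_T\sum_{x\in T}\omega(\sqrt Nv_x)
 \le h(1)+C\delta^{1/8}+\frac{\E_T\Xi}{pN}+o(1).
$$
The conclusion follows from Step 2 and Markov's inequality, as $\delta$ is
arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) for $\kappa^2<\gamma(\nu)$]
Among the $(1-\epsilon_N)$-approximate top eigenvectors, choose $v$ measurably
so as to minimize $\|v\|_{(\nu N)}$. Let $t^2\le2/\nu$ be the
$\lfloor\nu N\rfloor$th largest of the numbers $Nv_x^2$. Both sides of the
inequality in Proposition \ref{prop:opt} are $1$-Lipschitz in $t^2$, so it
holds uniformly for bounded $t$. By \eqref{eq:gamma}, w.h.p.
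$$
 1-\|v\|_{(\nu N)}^2=\frac1N\sum_x\min\{Nv_x^2,t^2\}-\nu t^2+o(1)
 \le1-\gamma(\nu)+o(1).
$$
Thus $\|v\|_{(\nu N)}>\kappa$ w.h.p.
\end{proof}

\appendix

\section{Location of the transition}\label{sec:ex}

In this appendix we prove Theorem \ref{thm:ex}. Note that $r_N\to1$ if and only
if $\theta_1/\sqrt d\to1$. Let $P$ be the adjacency matrix of $G$ divided by
$d$, and let
$$
 \mathcal E(f):=\ip f{(1-P)f}=\frac1{2d}\sum_{(y,z):\,y\sim z}(f_y-f_z)^2.
$$

\begin{proof}[Proof of part a]
As $\frac12\phi(1)=1/b_*$, Lemma \ref{lem:cost} provides a fixed $\tau>1$ such
that $I_x(\sqrt{\tau d})<\log N$ for all $x$ and large $N$. Hence
$\theta_1\ge\sqrt{\tau d}$.
\end{proof}

\begin{proof}[Proof of part b]
Fix $\tau>1$, and let $\theta^2=\tau d$. It suffices to prove
$I_x(\theta)\ge d/b_*-o(d)$ uniformly in $x$. Indeed, Lemma \ref{lem:cost} then
gives $I_x(\tau\sqrt d)\ge\log N$, so that $\theta_1\le\tau\sqrt d$.

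Fix $0<s\le\min\{\sqrt\tau-1,1\}$, then $M>1$, and then a large constant $K$.
Split any $f\ge0$ as $f=h+u$ with $h=\min\{f,M\}$, and put $h'=h1_{h>s}$ and
$h''=h-h'$. On a given ray, let $f$ be the first point at which either
$T:=\|u\|_1/d$ equals $\frac12$ or $\Phi(h)=Kd$. The assumption on common
neighbors gives
$$
 \|Py\|_2^2\le(\|y\|_2^2+o(1)\|y\|_1^2)/d\quad\text{for all }y\in\R^N.
$$
As $\|h\|_2^2$ and $\|h'\|_1$ are $O(d)$, it follows that
$\ip h{Ph}\le\|h''\|_2^2+o(d)$. Let $p=\|u\|_2^2/d^2\le T^2$ and $w=Pu$. Then
$0\le w\le\frac12$, $\|w\|_1=Td$ and $\|w\|_2^2\le pd+o(d)$. As there are no
loops, $\ip u{Pu}\le d(T^2-p)$. Convexity of $\phi$ and \eqref{eq:phi} now
yield
$$
 \A_\theta(f)\ge\Phi(h')+(1-\tau^{-1/2})\Phi(h'')-\frac{\ip hw}2
 +\frac{MTd}{2(M+1)}-\frac{d(T^2-p)}4-o(d).
$$
If $\Phi(h)=Kd$, the right side exceeds $d$ for large $K$, because
$\ip hw\le Md/2$. Otherwise $T=\frac12$. We then use $\ip{h''}w\le sd/2$ and
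$\Phi(h')-\frac12\ip{h'}w\ge-(2\log2-1)\|w\|_2^2$, which follows from
\eqref{eq:phi}. This gives
$$
 \frac{\A_\theta(f)}d\ge\frac3{16}-\Big(2\log2-\frac54\Big)p
 -\frac s4-\frac1{4M}-o(1)
 \ge\frac{1-\log2}2-\frac s4-\frac1{4M}-o(1),
$$
as $p\le\frac14$. Since $s$ and $1/M$ are arbitrarily small, the claim follows.
\end{proof}

\begin{proof}[Proof of part c]
By part a.\ we may assume $d\asymp\log N$. Fix a large $K$, and let
$\theta^2=(1+K^{-2})d$. For a band matrix, take
$f_y=(1-\|y-x\|_\infty/(KW))_+$. For a block matrix, take the indicator of the
block of $x$, and set $D=0$. In both cases $f$ is supported in $B_x$, and
$$
 \|f\|_2^2\asymp\|f\|_3^3\asymp K^Dd,\qquad\mathcal E(f)\le CK^{D-2}d,
$$
with constants independent of $K$. We have
$Q(f)/d=(1-\frac1{2d})\|f\|_2^2-\mathcal E(f)$, and
$\phi(y)\le y^2/2-y^3/12$ on $[0,1]$. Therefore
$$
 \A_\theta(tf)\le K^Dd\,(CK^{-2}t^2-ct^3)\qquad(0\le t\le1).
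$$
This is negative at $t=1$. As $\A_\theta(tf)/t^2$ is decreasing,
$\A_\theta(tf)$ remains negative for $t>1$. Hence $I_x(\theta)\le CK^{D-6}d$,
which is less than $\log N$ for large fixed $K$. Thus $\theta_1\ge\theta$.
\end{proof}

\begin{proof}[Proof of part d]
Since $r_N\to1$ when $d\gg\log N$, we may pass to a subsequence and assume
$d\asymp\log N$. A neighborhood of $B_x$ can then be identified with a subset
of $\Z^D$. It suffices to prove $I_x(\sqrt d)\ge cd$, where now all constants
depend only on $D$.

Let $0\le h\le s$ have finite support. Tile $\Z^D$ by cubes of side
$\lfloor W/2\rfloor$, and let $\bar h$ be obtained by averaging $h$ over each
cube. Points in equal or adjacent cubes are neighbors in $G$, so
$$
 \|h-\bar h\|_2^2\le C\mathcal E(h),\qquad
 d\sum_{A,A'\text{ adjacent cubes}}(\bar h_A-\bar h_{A'})^2\le C\mathcal E(h).
$$
On the lattice of cubes we have the Sobolev inequality
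$\|y\|_{2D/(D-2)}\le C\|\nabla y\|_2$. As $2D/(D-2)\le3$ for $D\ge6$, it gives
$\|\bar h\|_3^3\le Cd\,(\mathcal E(h)/d)^{3/2}$. Hence
\begin{equation}\label{eq:sob}
 \|h\|_3^3\le C\big(s+\sqrt{\mathcal E(h)/d}\big)\,\mathcal E(h).
\end{equation}
Now write $f=h+u$ with $h=\min\{f,s\}$ and $s\le1$. Using
$\phi(y)\ge y^2/2-y^3/3$ and $\|Ph\|_\infty\le d^{-1/3}\|h\|_3$, we obtain
$$
 \A_{\sqrt d}(f)\ge\frac{\mathcal E(h)}4-\frac{\|h\|_3^3}6
 +\|u\|_1\Big(\frac s4-\frac{\|h\|_3}{2d^{1/3}}-\frac{\|u\|_1}{4d}\Big).
$$
By continuity, every ray contains a point with
$\mathcal E(h)+\|u\|_1=\epsilon d$. If first $s$ and then $\epsilon$ are chosen
small enough, \eqref{eq:sob} gives $\A_{\sqrt d}(f)\ge s\epsilon d/8$ at that
point.
\end{proof}

\end{document}
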